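\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Lapl}{\mathcal{L}}
\newcommand{\Zb}{\overline{Z}}

\begin{document}

\title[Magnetic Steklov asymptotics on surfaces]{An elementary proof of the magnetic Steklov asymptotics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceki\'c and Siffert showed that the eigenvalues of the magnetic Dirichlet-to-Neumann map of a compact surface have complete asymptotic expansions, and they computed the first three coefficients. We give a short proof of their theorem which uses no pseudodifferential operators. One scalar recursion near the boundary produces quasimodes together with all the coefficients, and a dimension count shows that the $k$-th quasi-eigenvalue approximates the $k$-th eigenvalue. We also give short proofs of their two inverse spectral theorems, based on an exponential average over the spectrum.
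\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

On a smooth surface, large Steklov eigenvalues can be described up to errors smaller than any power of their index; see \cite{CGGS24} for a survey. Ceki\'c and Siffert \cite{CS24} obtained such a description in the presence of magnetic and electric potentials, and used it to read off boundary data from the spectrum. Other aspects of the magnetic problem are studied in \cite{CGHP24, HKN25, DSFF26}. The purpose of this paper is to prove Theorems A, B and C of \cite{CS24} by elementary means.

\medskip

We fix a smooth compact Riemannian surface $(M, g)$ with non-empty boundary and outward unit normal $\nu$. The components of $\partial M$ are denoted by $N_1, \dotsc, N_m$, and their lengths by $\ell_1, \dotsc, \ell_m$. Each $N_j$ is given an orientation, but $M$ need not be orientable. Functions on $N_j$ are integrated with respect to arc length. Given a smooth purely imaginary $1$-form $A$ and a smooth real function $q$, put
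\[
    d_A := d + A, \qquad \Lapl := d_A^* d_A + q.
\]
As in \cite{CS24}, the Dirichlet problem for $\Lapl$ is always assumed to have trivial kernel. Every $f \in H^{1/2}(\partial M)$ then has a unique extension $Pf \in H^1(M)$ with $\Lapl Pf = 0$, and the \emph{magnetic Dirichlet-to-Neumann (DN) map} is
\[
    \Lambda f = \Lambda_{g, A, q} f := (d_A Pf)(\nu)|_{\partial M}.
\]
Its spectrum $\Spec(\Lambda)$ is the multiset of its eigenvalues $\sigma_1 \leq \sigma_2 \leq \dotsb \to \infty$.

\subsection{Spectral asymptotics} The main theorem is the following.

\begin{mainthm}[\cite{CS24}]\label{thma}
    Choose any integers $p_1, \dotsc, p_m$. The eigenvalues of $\Lambda$, repeated according to multiplicity, can be labelled bijectively as $\lambda_n^{(j)}$, with $1 \leq j \leq m$ and $n \in \mathbb{Z}$, in such a way that for every $K \geq 0$
    \[
        \lambda^{(j)}_{\pm n} = \sum_{k = 0}^{K} b_k^{(j)}(\pm 1)\, n^{1 - k} + \mc{O}(n^{-K}), \quad n \to +\infty.
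    \]
    The coefficients are computed from $p_j$ and the jets of $g, A, q$ along $N_j$ by an explicit recursion, and the first three are
    \begin{equation}\label{eq:coefficients}
    \begin{gathered}
        b_0^{(j)}(\pm 1) = \frac{2\pi}{\ell_j}, \qquad
        b_1^{(j)}(\pm 1) = \pm \frac{2\pi}{\ell_j}\Big(p_j + \frac{1}{2\pi i} \int_{N_j} A\Big),\\
        b_2^{(j)}(\pm 1) = \pm \frac{i}{4\pi} \int_{N_j} \iota_\nu dA + \frac{1}{4\pi} \int_{N_j} q.
    \end{gathered}
    \end{equation}
\end{mainthm}

Changing $p_j$ corresponds to shifting the index $n$. For $A = 0$ and $q = 0$ the result goes back to Rozenblum and to Guillemin and Melrose in the simply connected case \cite{Roz79, Edw93}, and to Girouard, Parnovski, Polterovich and Sher \cite{GPPS14} in general. Lagac\'e and St-Amant \cite{LS21} treated $A = 0$ with arbitrary $q$. All these proofs, like that of \cite{CS24}, rely on the pseudodifferential calculus.

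\subsection{Spectral inverse problem} Theorem \ref{thma} has two applications in \cite{CS24}. Below, $e^{\pm \int A}$ stands for the unordered pair of these two numbers.

\subsubsection{Single boundary component} Here all three coefficients can be recovered, up to the orientation of the boundary.

\begin{mainthm}[\cite{CS24}]\label{thmb}
    Among surfaces with connected boundary, the quantities
    \[
        \ell(\partial M), \quad e^{\pm \int_{\partial M} A}, \quad \Big|\int_{\partial M} \iota_\nu dA\Big|, \quad \int_{\partial M} q
    \]
    depend only on $\Spec(\Lambda)$.
\end{mainthm}

\subsubsection{Close almost bijections} Let $X, Y$ be multisets of real numbers with finitely many elements below any given level. A map $G: X \to Y$ is a \emph{close almost bijection} \cite{GPPS14} if $G(x) - x \to 0$ as $x \to \infty$, and $G$ is bijective once finitely many elements are deleted from $X$ and $Y$. The existence of such a map is an equivalence relation, written $X \sim Y$.

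For a finite multiset $R$ in $\mathbb{R}_{>0} \times \mathbb{R}$, let $\mc{S}(R)$ be the union, with multiplicities, of the progressions $a\mathbb{N} + b$ over $(a, b) \in R$, where $\mathbb{N} = \{1, 2, \dotsc\}$. To the data $D = (M, g, A, q)$ we attach the numbers $\alpha_j \in [0, 1)$ defined by $e^{2\pi i \alpha_j} = e^{\int_{N_j} A}$, and the multiset
\[
    R_D := \bigcup_{j = 1}^m \Big\{\Big(\frac{2\pi}{\ell_j}, \frac{2\pi \alpha_j}{\ell_j}\Big), \Big(\frac{2\pi}{\ell_j}, -\frac{2\pi \alpha_j}{\ell_j}\Big)\Big\}.
\]

\subsubsection{Multiple boundary components} The general result uses only the class of the spectrum under $\sim$.

\begin{mainthm}[\cite{CS24}]\label{thmc}
    Let $D, D'$ be two sets of data, with DN maps $\Lambda, \Lambda'$.
    \begin{enumerate}[itemsep=5pt, label=\arabic*.]
        \item We have $\Spec(\Lambda) \sim \Spec(\Lambda')$ if and only if $\mc{S}(R_D)$ and $\mc{S}(R_{D'})$ differ in finitely many elements.
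        \item Suppose that, in each of $D$ and $D'$, the boundary lengths are pairwise distinct and no $\alpha_j$ equals $\frac14$ or $\frac34$. If $\Spec(\Lambda) \sim \Spec(\Lambda')$, then $m = m'$ and, after relabelling, $\ell_j = \ell_j'$ and $e^{\pm \int_{N_j} A} = e^{\pm \int_{N_j'} A'}$ for all $j$.
    \end{enumerate}
\end{mainthm}

As in the proof in \cite{CS24}, the hypothesis of Item 2 is imposed on both sets of data. This is necessary: one component of length $2$ with $\alpha = 0$ gives the same class as two components of length $1$ with $\alpha = 0$ and $\alpha = \frac12$.

\subsection{Proof ideas} The proof of Theorem \ref{thma} in \cite{CS24} starts from the full symbol of $\Lambda$, obtained in \cite{Cek20}. Following Rozenblum \cite{Roz78} (see also \cite{Agr84}), it conjugates $\Lambda$ to a Fourier multiplier, modulo smoothing operators, by an infinite product of unitary operators. It follows the symbol through the conjugations to find \eqref{eq:coefficients}, and it removes the smoothing remainder by \cite[Lemma 2.1]{GPPS14}.

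We work with the differential equation instead. If $d_A u = u\, \omega$ and $u$ has no zeros, the Steklov problem becomes a Riccati equation for the $1$-form $\omega$, and the boundary condition says that $\omega(\nu)$ is \emph{constant}. We expand $\omega$ in powers of $1/n$. At every order we meet the same Cauchy--Riemann problem (Lemma \ref{lemma:CR}), and the constant it produces is $b_k$. The boundary values of the resulting quasimodes differ from an orthonormal basis by $\mc{O}(1/|n|)$, which is square summable. This allows us to compare the $k$-th eigenvalue with the $k$-th quasi-eigenvalue by intersecting a space of dimension $k$ with one of codimension $k - 1$ (Lemma \ref{lemma:comparison}). The comparison needs neither Weyl's law nor spectral gaps, and it treats all boundary components at once. Beyond basic facts on Hilbert and Sobolev spaces, the proof uses only $H^2$ regularity for the Dirichlet problem and Borel's lemma.

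Both steps have classical origins. The first is the WKB method in its Riccati form. Harmonic quasimodes with a complex phase were used on analytic surfaces by Polterovich, Sher and Toth \cite{PST19}. The second rests on the stability of bases under square summable perturbations, due to Paley and Wiener, Bari and Krein (see \cite[Chapter VI]{GK69}). Birkhoff and Rota \cite{BR60} applied this principle to Sturm--Liouville problems. Levitin, Parnovski, Polterovich and Sher \cite{LPPS22a, LPPS22b} combined it with quasimodes for sloshing and Steklov problems with corners, and their strategy is the closest to ours.

For Theorems \ref{thmb} and \ref{thmc} we average $e^{-i\tau\sigma}$ over the spectrum. This replaces the equidistribution, refinement and generating function arguments of \cite{CS24}. The idea comes from almost periodic functions and trace formulae, as used for quantum graphs in \cite{GS01, Rue12, KS20} and for the Steklov problem on polygons in \cite{KLPPS21}.

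\subsection{Organization of the paper} Section \ref{sec:preliminaries} collects standard facts and three identities. Theorem \ref{thma} is proved in Section \ref{sec:asymptotics}. In Section \ref{sec:ap} we compute the exponential average of a union of progressions, and in Section \ref{sec:determination} we deduce Theorems \ref{thmb} and \ref{thmc}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Standard facts}\label{ssec:standard} Since the Dirichlet kernel is trivial, $\Lapl: H^2(M) \cap H_0^1(M) \to L^2(M)$ is an isomorphism \cite[Chapter 5, \S 1]{Tay11}. By the trace theorem,
\begin{equation}\label{eq:H2}
    \|(d_A v)(\nu)\|_{L^2(\partial M)} \leq C \|\Lapl v\|_{L^2(M)}, \quad v \in H^2(M) \cap H_0^1(M).
\end{equation}
Taking $v = u - P(u|_{\partial M})$ gives
\begin{equation}\label{eq:residual}
    \|\Lambda (u|_{\partial M}) - (d_A u)(\nu)\|_{L^2(\partial M)} \leq C \|\Lapl u\|_{L^2(M)}, \quad u \in C^\infty(M).
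\end{equation}

We recall why \eqref{eq:H2} also makes the spectrum discrete. If $v \in H^2 \cap H_0^1$ solves $\Lapl v = Pf$, Green's formula gives $\|Pf\|_{L^2}^2 = -\langle (d_A v)(\nu), f\rangle$, so $\|Pf\|_{L^2(M)} \leq C\|f\|_{L^2(\partial M)}$. Therefore the form $\langle \Lambda f, f \rangle = \int_M (|d_A Pf|^2 + q|Pf|^2)$, increased by a large multiple of $\|f\|_{L^2}^2$, is equivalent to $\|f\|_{H^{1/2}}^2$. Hence $\Lambda$ is self-adjoint in $L^2(\partial M)$ and bounded below, with compact resolvent. Its domain contains $C^\infty(\partial M)$.

We use \emph{Borel's lemma} \cite[Theorem 1.2.6]{Hor90} in the following form. If $v_0, v_1, \dotsc$ are smooth functions on a compact manifold $X$, possibly with boundary, then some $v \in C^\infty(X \times [0, 1])$ has Taylor series $\sum_k v_k(x) h^k$ at $h = 0$.

\subsection{Boundary normal coordinates}\label{ssec:coordinates} Let $N$ be a boundary component, of length $\ell$. On a collar $U = (\mathbb{R}/\ell\mathbb{Z})_s \times [0, t_0]_t$ of $N = \{t = 0\}$ we have $g = \rho^2 ds^2 + dt^2$, where $\rho > 0$, $\rho(s, 0) = 1$, and $s$ increases along the orientation. Put
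\[
    \nu := -\partial_t, \quad T := \rho^{-1}\partial_s, \quad Z := \nu + iT, \quad \Zb := \nu - iT, \quad \kappa := -\rho^{-1}\partial_t \rho.
\]
For smooth functions on $U$, we write $F \equiv F'$ if $F - F'$ vanishes to infinite order on $N$. This relation is preserved by differentiation and by multiplication by smooth functions.

The complex \emph{bilinear} extension of the metric to $1$-forms is
\begin{equation}\label{eq:product}
    \omega \cdot \eta = \omega(\nu)\eta(\nu) + \omega(T)\eta(T) = \tfrac12\big(\omega(Z)\eta(\Zb) + \omega(\Zb)\eta(Z)\big).
\end{equation}
The coordinate formulas $d^*\omega = -(\nu + \kappa)\omega(\nu) - T\omega(T)$ and $d\omega(\nu, T) = (\nu + \kappa)\omega(T) - T\omega(\nu)$ combine to give
\begin{equation}\label{eq:div}
    d^*\omega = i\, d\omega(\nu, T) - (\Zb + \kappa)\big(\omega(Z)\big).
\end{equation}
Finally, $d_A^*\eta = d^*\eta - A \cdot \eta$ and $d^*(u\omega) = u\, d^*\omega - du \cdot \omega$, so
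\begin{equation}\label{eq:riccati}
    d_A u = u\, \omega \quad \Longrightarrow \quad \Lapl u = (d^*\omega - \omega \cdot \omega + q)\, u.
\end{equation}

\section{Quasimodes and spectral asymptotics}\label{sec:asymptotics}

In \S \ref{ssec:quasimodes} we construct quasimodes near one boundary component. In \S \ref{ssec:comparison} we prove the comparison lemma, and in \S \ref{ssec:proofA} we combine the two.

\subsection{Construction of quasimodes}\label{ssec:quasimodes} We keep the notation of \S \ref{ssec:coordinates}, fix $p \in \mathbb{Z}$, and drop the index $j$. Each term of the expansion comes from the following lemma.

\begin{lemma}\label{lemma:CR}
    Let $\theta$ be a $1$-form and $F$ a function on $U$, both smooth and complex-valued, and set
    \[
        c := \frac{1}{\ell}\Big(\int_N F - i\int_N \theta\Big).
    \]
    There is $\psi \in C^\infty(U)$, with boundary values
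    \begin{equation}\label{eq:initial}
        \psi(s, 0) = \int_0^s \big(i(c - F) - \theta(T)\big)(s', 0)\, ds',
    \end{equation}
    such that $\omega := \theta + d\psi$ satisfies $\omega(Z) \equiv F$ and $\omega(\nu)|_N = c$. The jet of $\psi$ along $N$ is computed recursively from those of $\rho$, $\theta$ and $F$.
\end{lemma}
\begin{proof}
    By the choice of $c$ the integrand in \eqref{eq:initial} has mean zero, so \eqref{eq:initial} defines a smooth function on $N$. The condition $\omega(Z) \equiv F$ reads
    \[
        \partial_t \psi \equiv i\rho^{-1}\partial_s \psi + \theta(Z) - F.
    \]
    It expresses each Taylor coefficient of $\psi$ in $t$ through the preceding ones, and Borel's lemma provides a function with these coefficients. On $N$ we have $\omega(T) = i(c - F)$ by \eqref{eq:initial}, and so $\omega(\nu) = F - i\omega(T) = c$.
\end{proof}

Let $b_0 = b_0(1)$ and $b_1 = b_1(1)$ be the real numbers in \eqref{eq:coefficients}, and define
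\[
    e_n(s) := \ell^{-1/2} \exp\Big(i(n b_0 + b_1)s - \int_0^s A\Big), \quad n \in \mathbb{Z},
\]
where $A$ is integrated along $N$. The function $e_0$ is $\ell$-periodic, $|e_0| = \ell^{-1/2}$, and $e_n = e^{2\pi i n s/\ell} e_0$. Thus $(e_n)_{n \in \mathbb{Z}}$ is an orthonormal basis of $L^2(N)$. We extend functions on $N$ by zero to $\partial M$, and write $\|\cdot\|$ for the norm of $L^2(\partial M)$.

\begin{prop}\label{prop:quasimodes}
    There are $f_n \in C^\infty(N)$ and $\mu_n \in \mathbb{R}$, for $n \in \mathbb{Z}$, such that
    \[
        \|f_n - e_n\| = \mc{O}(|n|^{-1}), \qquad \|(\Lambda - \mu_n) f_n\| = \mc{O}(|n|^{-\infty}), \qquad |n| \to \infty,
    \]
    and $\mu_{\pm n} = \sum_{k = 0}^K b_k(\pm 1) n^{1 - k} + \mc{O}(n^{-K})$ as $n \to +\infty$ for every $K$, with coefficients as described in Theorem \ref{thma}.
\end{prop}
\begin{proof}
    Set $f_0 := e_0$ and $\mu_0 := 0$. Reversing the orientation of $N$ and the sign of $p$ turns $e_n$ into $e_{-n}$, and exchanges the two signs in \eqref{eq:coefficients}. It therefore suffices to treat $n \geq 1$, which we do in three steps.
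    \medskip

    \emph{Step 1: the recursion.} Put
    \[
        \theta_0 := \frac{2\pi i}{\ell}\, ds, \qquad \theta_1 := A + p\,\theta_0, \qquad \theta_k := 0 \quad (k \geq 2).
    \]
    For $k = 0, 1, \dotsc$ we apply Lemma \ref{lemma:CR} to $\theta_k$ and a function $F_k$ specified below. We obtain $\psi_k$ and $\omega_k = \theta_k + d\psi_k$ with
    \begin{equation}\label{eq:bk}
        \omega_k(Z) \equiv F_k, \qquad \omega_k(\nu)|_N = b_k := \frac{1}{\ell}\Big(\int_N F_k - i\int_N \theta_k\Big).
    \end{equation}
    Start with $F_0 := 0$. Then $b_0 = 2\pi/\ell$, and on $N$ we have $\psi_0 = 0$, $\partial_t \psi_0 = -b_0$ and $\omega_0(\Zb) = 2b_0$. After shrinking $U$, we may assume that $w := \omega_0(\Zb)$ has no zeros and that $\operatorname{Re}\psi_0 \leq -b_0 t/2$. Continue with
    \begin{equation}\label{eq:Fk}
        F_k := \frac{1}{w}\Big(d^*\omega_{k - 1} - \sum_{l = 1}^{k - 1} \omega_l \cdot \omega_{k - l} + \delta_{k, 2}\, q\Big), \quad k \geq 1,
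    \end{equation}
    where $\delta_{k, 2}$ is the Kronecker symbol. Since $\omega_0(Z) \equiv 0$, formula \eqref{eq:product} gives $2\omega_0 \cdot \omega_k \equiv wF_k$ for all $k \geq 0$. With $\omega_{-1} := 0$, this means that
    \begin{equation}\label{eq:formal}
        d^*\omega_{k - 1} - \sum_{l = 0}^{k} \omega_l \cdot \omega_{k - l} + \delta_{k, 2}\, q \equiv 0, \quad k \geq 0.
    \end{equation}
    By induction, the jet of $\omega_k$ along $N$, and hence $b_k(1) := b_k$, depends only on $p$ and the jets of $g, A, q$ along $N$.
    \medskip

    \emph{Step 2: computation of $b_1$ and $b_2$.} As $d\omega_0 = 0$ and $\omega_0(Z) \equiv 0$, formula \eqref{eq:div} gives $d^*\omega_0 \equiv 0$. Thus $F_1 \equiv 0$ and $b_1 = \frac{1}{\ell}(2\pi p - i\int_N A)$, as required. Next, $d\omega_1 = dA$ and $\omega_1(Z) \equiv 0$, so $\omega_1 \cdot \omega_1 \equiv 0$ by \eqref{eq:product} and $d^*\omega_1 \equiv i\, dA(\nu, T)$ by \eqref{eq:div}. Since $w = 4\pi/\ell$ on $N$,
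    \[
        b_2 = \frac{1}{\ell}\int_N \frac{i\, dA(\nu, T) + q}{w} = \frac{i}{4\pi}\int_N \iota_\nu dA + \frac{1}{4\pi}\int_N q.
    \]

    \emph{Step 3: summation.} By Borel's lemma there is $\Psi \in C^\infty(U \times [0, 1])$ with Taylor series $\sum_k h^k \psi_k$ at $h = 0$. The $1$-form $\Omega_h := \theta_0 + h\theta_1 + d\Psi(\cdot, h)$ on $U$ then has Taylor series $\sum_k h^k \omega_k$. By \eqref{eq:formal}, the smooth function
    \[
        E := h\, d^*\Omega_h - \Omega_h \cdot \Omega_h + h^2 q
    \]
    on $U \times [0, 1]$ vanishes to infinite order on $\{t = h = 0\}$. Hence $|E| \leq C_K (t + h)^K$ for every $K$. Define
    \[
        u_n := \ell^{-1/2}\exp\big(i(n + p) b_0 s + n\Psi(\cdot, 1/n)\big) \in C^\infty(U), \qquad f_n := u_n|_N.
    \]
    We have $n\Psi(\cdot, 1/n) = n\psi_0 + \psi_1 + \mc{O}(1/n)$ uniformly on $U$, so $|u_n| \leq Ce^{-b_0 nt/2}$. On $N$ we have $\psi_0 = 0$ and $\psi_1 = i(b_1 - pb_0)s - \int_0^s A$ by \eqref{eq:initial}, so $f_n = (1 + \mc{O}(1/n))\, e_n$.

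    By construction $d_A u_n = n u_n \Omega_{1/n}$. Thus \eqref{eq:riccati} gives, for every $K$,
    \[
        |\Lapl u_n| = n^2 |E(\cdot, 1/n)|\, |u_n| \leq C_K'\, n^{2 - K} (1 + nt)^K e^{-b_0 nt/2} \leq C_K''\, n^{2 - K}.
    \]
    Let $\chi(t)$ be a smooth cutoff, equal to $1$ near $t = 0$ and to $0$ near $t = t_0$, and extend $\chi u_n$ by zero to $M$. On the support of $d\chi$, both $u_n$ and $du_n$ are exponentially small in $n$. Therefore $\|\Lapl(\chi u_n)\|_{L^2(M)} = \mc{O}(n^{-\infty})$. Moreover, by \eqref{eq:bk}, uniformly on $N$,
    \[
        n\,\Omega_{1/n}(\nu) = \beta_{n, K} + \mc{O}(n^{-K}), \qquad \beta_{n, K} := \sum_{k = 0}^K b_k n^{1 - k}.
    \]
    Now \eqref{eq:residual}, applied to $\chi u_n$, yields $\|(\Lambda - \beta_{n, K}) f_n\| = \mc{O}(n^{-K})$. Since $\|f_n\| \to 1$, the real number $\mu_n := \langle \Lambda f_n, f_n\rangle / \|f_n\|^2$ satisfies $\mu_n = \beta_{n, K} + \mc{O}(n^{-K})$. Hence also $\|(\Lambda - \mu_n) f_n\| = \mc{O}(n^{-K})$. As $f_n$ and $\mu_n$ do not depend on $K$, the proposition follows.
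\end{proof}

\subsection{From quasimodes to eigenvalues}\label{ssec:comparison} The next lemma shows that the quasimodes account for the whole spectrum, with the right multiplicities and with no shift of index.

\begin{lemma}\label{lemma:comparison}
    Let $B$ be a self-adjoint operator with an orthonormal basis of eigenvectors $(\phi_k)_{k \geq 1}$ and eigenvalues $\sigma_1 \leq \sigma_2 \leq \dotsb$. Let $\mu_1 \leq \mu_2 \leq \dotsb$ be real numbers such that $\mu_k/k$ has a limit in $(0, \infty)$. Suppose that $e_k, f_k$ lie in the domain of $B$, that $(e_k)_{k \geq 1}$ is an orthonormal basis, and that
    \[
        \sum_k \|f_k - e_k\|^2 < \infty, \qquad \varepsilon_k := \|(B - \mu_k) f_k\| = \mc{O}(k^{-\infty}).
    \]
    Then $\sigma_k - \mu_k = \mc{O}(k^{-\infty})$.
\end{lemma}
\begin{proof}
    Replacing finitely many $f_k$ by $e_k$ preserves the hypotheses, so we may assume that $\sum_k \|f_k - e_k\|^2 \leq \frac14$. By Cauchy--Schwarz, the linear map $W: e_k \mapsto f_k$ then satisfies $\|W - \mathrm{id}\| \leq \frac12$. Thus $W$ is invertible and $\|Wv\| \geq \frac12\|v\|$.

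    Fix a large $k$ with $\delta := |\sigma_k - \mu_k| > 0$. If $\sigma_k > \mu_k$, put $I := \{1, \dotsc, k\}$ and $J := \{k, k + 1, \dotsc\}$. If $\sigma_k < \mu_k$, exchange these two definitions. In both cases monotonicity gives
    \[
        |\sigma_l - \mu_r| \geq \delta + |\mu_k - \mu_r|, \quad r \in I,\ l \in J.
    \]
    Let $Q$ be the orthogonal projection onto the closed span of $(\phi_l)_{l \in J}$. Expanding $(B - \mu_r) f_r$ in the eigenbasis, we obtain
    \[
        (\delta + |\mu_k - \mu_r|)\, \|Q f_r\| \leq \varepsilon_r, \quad r \in I.
    \]
    Consider the range of $Q$ and the image under $W$ of the closed span of $(e_r)_{r \in I}$. One of these spaces has dimension $k$ and the other has codimension $k - 1$, so they intersect non-trivially. Hence there is a unit vector $v = \sum_{r \in I} v_r e_r$ with $Wv = QWv = \sum_{r \in I} v_r Qf_r$. We apply Cauchy--Schwarz and split the sum at $r = k/2$:
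    \[
        \frac14 \leq \|Wv\|^2 \leq \sum_{r \in I} \|Qf_r\|^2 \leq \frac{1}{(\mu_k - \mu_{\lfloor k/2 \rfloor})^2} \sum_{r \geq 1} \varepsilon_r^2 + \frac{1}{\delta^2} \sum_{r > k/2} \varepsilon_r^2.
    \]
    Since $\mu_k - \mu_{\lfloor k/2 \rfloor} \to \infty$, the first term on the right is at most $\frac18$ for large $k$. Therefore $\delta^2 \leq 8\sum_{r > k/2} \varepsilon_r^2 = \mc{O}(k^{-\infty})$.
\end{proof}

\subsection{Spectral asymptotics of the DN map}\label{ssec:proofA} It remains to put the boundary components together.

\begin{proof}[Proof of Theorem \ref{thma}]
    Proposition \ref{prop:quasimodes}, applied to each $N_j$ and $p_j$, gives $e_n^{(j)}$, $f_n^{(j)}$ and $\mu_n^{(j)}$. The $e_n^{(j)}$ form an orthonormal basis of $L^2(\partial M)$ consisting of smooth functions, and $\sum_{j, n} \|f_n^{(j)} - e_n^{(j)}\|^2 < \infty$. Relabel all three families by a bijection $(j, n) \mapsto k(j, n) \in \mathbb{N}$ which puts the $\mu_n^{(j)}$ in non-decreasing order.

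    Since $\mu_n^{(j)} = 2\pi|n|/\ell_j + \mc{O}(1)$, the number of pairs $(j, n)$ with $\mu_n^{(j)} \leq x$ is $\ell(\partial M)x/\pi + \mc{O}(1)$ as $x \to \infty$. Hence $\mu_k = \pi k/\ell(\partial M) + \mc{O}(1)$, and $k(j, n)/|n| \to 2\ell(\partial M)/\ell_j$ as $|n| \to \infty$. In particular, $\mc{O}(k^{-\infty})$ and $\mc{O}(|n|^{-\infty})$ have the same meaning. Lemma \ref{lemma:comparison} with $B = \Lambda$ now gives
    \[
        \lambda_n^{(j)} := \sigma_{k(j, n)} = \mu_n^{(j)} + \mc{O}(|n|^{-\infty}),
    \]
    and $\mu_n^{(j)}$ has the required expansion.
\end{proof}

\begin{rem}
    The next coefficient takes only a few more lines. Put $V := q + i\, dA(\nu, T)$, so that $\omega_2(Z) \equiv V/w$. Formula \eqref{eq:div} remains true with $i$ replaced by $-i$ and $Z, \Zb$ exchanged, and for $\omega_0$ it then gives $(Z + \kappa)w \equiv 0$. On $N$ the function $w$ is constant, so there $\Zb w = Zw = -\kappa w$, and also $\omega_1(\Zb) = 2b_1$. Now \eqref{eq:Fk}, \eqref{eq:product} and \eqref{eq:div} yield $w^2 F_3 = -\Zb V - 2(\kappa + b_1)V$ on $N$, whence
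    \[
        b_3(1) = -\frac{\ell}{16\pi^2}\int_N \big(\partial_\nu V + 2(\kappa + b_1(1))V\big).
    \]
    Here $\kappa|_N$ is the geodesic curvature. For $A = 0$, $p = 0$ and constant $q$, this agrees with \cite[Theorem 1.2]{LS21}.
\end{rem}

\section{Unions of arithmetic progressions}\label{sec:ap}

For a multiset $X$ as in the introduction and $\tau \in \mathbb{R}$, we set
\[
    \widehat{X}(\tau) := \lim_{y \to \infty} \frac{1}{y} \sum_{x \in X,\ x \leq y} e^{-i\tau x}
\]
whenever the limit exists.

\begin{lemma}\label{lemma:mean}
    Let $R, R'$ be finite multisets in $\mathbb{R}_{>0} \times \mathbb{R}$.
    \begin{enumerate}[itemsep=5pt, label=\arabic*.]
        \item If $X \sim \mc{S}(R)$, then $\widehat{X}(\tau)$ exists for every $\tau$, and
        \[
            \widehat{X}(\tau) = \sum_{(a, b) \in R,\ a\tau \in 2\pi\mathbb{Z}} a^{-1} e^{-ib\tau}.
        \]
        \item If $\mc{S}(R) \sim \mc{S}(R')$, then these two multisets differ in finitely many elements.
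    \end{enumerate}
\end{lemma}
\begin{proof}
    \emph{Item 1.} For $X = \mc{S}(R)$, sum a geometric series for each progression. In general, let $G: \mc{S}(R) \to X$ be a close almost bijection. The sums over $X$ and over $\mc{S}(R)$, truncated at $y$, differ by at most
    \[
        |\tau| \sum_{x \in \mc{S}(R),\ x \leq y} |G(x) - x| + \#\{x \in \mc{S}(R) : |x - y| \leq 1\} + \mc{O}(1).
    \]
    This is $o(y)$, because $G(x) - x \to 0$ and the number of elements of $\mc{S}(R)$ in a unit interval is uniformly bounded.
    \medskip

    \emph{Item 2.} Let $X = \mc{S}(R)$. By Item 1, the Poisson summation formula can be written as
    \[
        \sum_{(a, b) \in R} \sum_{n \in \mathbb{Z}} \zeta(an + b) = \sum_{\tau} \widehat{X}(\tau) \int_{\mathbb{R}} e^{i\tau x} \zeta(x)\, dx, \quad \zeta \in C_c^\infty(\mathbb{R}).
    \]
    Since $X \sim \mc{S}(R')$, the same formula holds with $R'$ on the left. So the union of the two-sided progressions $a\mathbb{Z} + b$, with multiplicities, is the same for $R$ and for $R'$. Its positive part differs from each of $\mc{S}(R)$ and $\mc{S}(R')$ in finitely many elements.
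\end{proof}

\section{Unique determination}\label{sec:determination}

Write $\Sigma := \Spec(\Lambda)$. Theorem \ref{thma} with $K = 1$ shows that $\Sigma \sim \mc{S}(R_D)$. By Lemma \ref{lemma:mean}, the class of $\Sigma$ under $\sim$ therefore determines the function
\begin{equation}\label{eq:trace}
    \widehat{\Sigma}(\tau) = \frac{1}{\pi} \sum_{j:\ \tau \in \ell_j\mathbb{Z}} \ell_j \cos\Big(\frac{2\pi\alpha_j\tau}{\ell_j}\Big).
\end{equation}
Note that knowing $\cos 2\pi\alpha_j$ is the same as knowing $e^{\pm\int_{N_j} A}$.

\subsection{One boundary component} Here $m = 1$, and we drop the index $j$.

\begin{proof}[Proof of Theorem \ref{thmb}]
    By \eqref{eq:trace}, $\ell = \pi\widehat{\Sigma}(0)$ and $\cos 2\pi\alpha = \pi\widehat{\Sigma}(\ell)/\ell$. This gives the first two quantities, and also the discrete periodic set
    \[
        \Gamma := \{x \in \mathbb{R} : \cos \ell x = \cos 2\pi\alpha\} = \tfrac{2\pi}{\ell}(\mathbb{Z} + \alpha) \cup \tfrac{2\pi}{\ell}(\mathbb{Z} - \alpha).
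    \]
    Let $\gamma_k$ be a point of $\Gamma$ nearest to $\sigma_k$. By Theorem \ref{thma} with a suitable $p$,
    \[
        \lambda_{\pm n} = \tfrac{2\pi}{\ell}(n \pm \alpha) + b_2(\pm 1)\, n^{-1} + \mc{O}(n^{-2}),
    \]
    and for large $n$ the first term is the unique point of $\Gamma$ nearest to $\lambda_{\pm n}$. So the limit points of the sequence $\frac{\ell}{2\pi}\sigma_k(\sigma_k - \gamma_k)$ are exactly $b_2(1)$ and $b_2(-1)$. By \eqref{eq:coefficients}, its upper and lower limits have sum $\frac{1}{2\pi}\int_{\partial M} q$ and difference $\frac{1}{2\pi}\big|\int_{\partial M} \iota_\nu dA\big|$.
\end{proof}

\subsection{The general case} With several components, we recover them in order of length.

\begin{proof}[Proof of Theorem \ref{thmc}]
    \emph{Item 1.} The spectra are equivalent if and only if $\mc{S}(R_D) \sim \mc{S}(R_{D'})$. By Item 2 of Lemma \ref{lemma:mean}, whose converse is trivial, this holds if and only if the two multisets differ in finitely many elements.
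    \medskip

    \emph{Item 2.} Order the components so that $\ell_1 < \dotsb < \ell_m$. By assumption $\cos 2\pi\alpha_j \neq 0$ for all $j$. Hence \eqref{eq:trace} shows that $\ell_1$ is the least $\tau > 0$ with $\widehat{\Sigma}(\tau) \neq 0$, and that $\cos 2\pi\alpha_1 = \pi\widehat{\Sigma}(\ell_1)/\ell_1$. These two numbers determine the term $j = 1$ of \eqref{eq:trace} for every $\tau$. Subtract that term and repeat. The zero function is reached after exactly $m$ steps, and by then all $\ell_j$ and $\cos 2\pi\alpha_j$ have been found. The procedure uses only $\widehat{\Sigma}$, so it gives the same result for $D$ and $D'$.
\end{proof}

\begin{thebibliography}{KLPPS21}

\bibitem[Agr84]{Agr84} M.~S. Agranovich, \emph{Elliptic pseudodifferential operators on a closed curve}, Trudy Moskov. Mat. Obshch. \textbf{47} (1984), 22--67.

\bibitem[BR60]{BR60} G.~Birkhoff and G.-C. Rota, \emph{On the completeness of Sturm--Liouville expansions}, Amer. Math. Monthly \textbf{67} (1960), 835--841.

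\bibitem[Cek20]{Cek20} M.~Ceki\'c, \emph{Calder\'on problem for Yang--Mills connections}, J. Spectr. Theory \textbf{10} (2020), 463--513.

\bibitem[CGGS24]{CGGS24} B.~Colbois, A.~Girouard, C.~Gordon, and D.~Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161.

\bibitem[CGHP24]{CGHP24} T.~Chakradhar, K.~Gittins, G.~Habib, and N.~Peyerimhoff, \emph{A note on the magnetic Steklov operator on functions}, arXiv:2410.07462.

\bibitem[CS24]{CS24} M.~Ceki\'c and A.~Siffert, \emph{Magnetic Steklov problem on surfaces}, arXiv:2410.08591.

\bibitem[DSFF26]{DSFF26} D.~Dos Santos Ferreira and B.~Florentin, \emph{Magnetic spectral inverse problems on compact Anosov manifolds}, arXiv:2601.12058.

\bibitem[Edw93]{Edw93} J.~Edward, \emph{An inverse spectral result for the Neumann operator on planar domains}, J. Funct. Anal. \textbf{111} (1993), 312--322.

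\bibitem[GK69]{GK69} I.~C. Gohberg and M.~G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

\bibitem[GPPS14]{GPPS14} A.~Girouard, L.~Parnovski, I.~Polterovich, and D.~A. Sher, \emph{The Steklov spectrum of surfaces: asymptotics and invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 379--389.

\bibitem[GS01]{GS01} B.~Gutkin and U.~Smilansky, \emph{Can one hear the shape of a graph?}, J. Phys. A \textbf{34} (2001), 6061--6068.

\bibitem[HKN25]{HKN25} B.~Helffer, A.~Kachmar, and F.~Nicoleau, \emph{Asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues in general domains}, arXiv:2501.00947.

\bibitem[H\"or90]{Hor90} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[KLPPS21]{KLPPS21} S.~Krymski, M.~Levitin, L.~Parnovski, I.~Polterovich, and D.~A. Sher, \emph{Inverse Steklov spectral problem for curvilinear polygons}, Int. Math. Res. Not. IMRN (2021), 1--37.

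\bibitem[KS20]{KS20} P.~Kurasov and R.~Suhr, \emph{Asymptotically isospectral quantum graphs and generalised trigonometric polynomials}, J. Math. Anal. Appl. \textbf{488} (2020), 124049.

\bibitem[LPPS22a]{LPPS22a} M.~Levitin, L.~Parnovski, I.~Polterovich, and D.~A. Sher, \emph{Sloshing, Steklov and corners: asymptotics of sloshing eigenvalues}, J. Anal. Math. \textbf{146} (2022), 65--125.

\bibitem[LPPS22b]{LPPS22b} M.~Levitin, L.~Parnovski, I.~Polterovich, and D.~A. Sher, \emph{Sloshing, Steklov and corners: asymptotics of Steklov eigenvalues for curvilinear polygons}, Proc. Lond. Math. Soc. \textbf{125} (2022), 359--487.

\bibitem[LS21]{LS21} J.~Lagac\'e and S.~St-Amant, \emph{Spectral invariants of Dirichlet-to-Neumann operators on surfaces}, J. Spectr. Theory \textbf{11} (2021), 1627--1667.

\bibitem[PST19]{PST19} I.~Polterovich, D.~A. Sher, and J.~A. Toth, \emph{Nodal length of Steklov eigenfunctions on real-analytic Riemannian surfaces}, J. Reine Angew. Math. \textbf{754} (2019), 17--47.

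\bibitem[Roz78]{Roz78} G.~V. Rozenblum, \emph{Near-similarity of operators and the spectral asymptotic behavior of pseudodifferential operators on the circle}, Trudy Moskov. Mat. Obshch. \textbf{36} (1978), 59--84.

\bibitem[Roz79]{Roz79} G.~V. Rozenblum, \emph{Asymptotic behavior of the eigenvalues for some two-dimensional spectral problems}, Probl. Mat. Anal. \textbf{7} (1979), 188--203.

\bibitem[Rue12]{Rue12} R.~Rueckriemen, \emph{Quasi-isospectrality on quantum graphs}, arXiv:1203.3670.

\bibitem[Tay11]{Tay11} M.~E. Taylor, \emph{Partial differential equations I. Basic theory}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
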